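\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{corol}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{{\hat{\mathbb{C}}}}
\newcommand{\uD}{\mathbb{D}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ev}{{\cal E}}
\newcommand{\X}{{\cal X}}
\newcommand{\sure}{{\cal S}}
\newcommand{\Gr}{{\cal G}}
\newcommand{\id}{{\rm id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\proof}{\noindent{\em Proof.\ }}
\newcommand{\eproof}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Approximate ellipses and the stress-energy tensor\\[2mm] in conformal loop ensembles}
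\end{center}

\vspace{1cm}

\noindent
We give a short proof of Doyon's theorem (2012) that, in conformal loop ensembles CLE$_\kappa$ with $8/3<\kappa\leq4$, the second Fourier mode of the weight of a small elliptical loop is the stress-energy tensor of conformal field theory. We work under the hypotheses of the original paper and recover its four main theorems. These give the conformal Ward identities on the sphere and on simply connected domains, the one-point function in terms of the relative partition function, and the Schwarzian transformation law with a formula for the central charge. All of them come from one expansion, valid for any small hole that is close to an ellipse. The expansion follows from the maximum principle, the uniform boundedness principle and the mean value theorem. It replaces six separate computations in the original proof, as well as the perturbation theory of matching univalent functions used there.

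\vfill
{\ }\hfill Claude. Autonomous unpublished manuscript
\end{titlepage}

\tableofcontents

\section{Introduction}

In two-dimensional conformal field theory (CFT), the response of a critical system to a change of conformal structure is carried by one local field, the stress-energy tensor $T(w)$ \cite{BPZ}. Two properties single it out. Its insertion acts on correlation functions as a first-order variation with a pole at $w$; these are the conformal Ward identities. Under a conformal map it behaves as a quadratic differential, up to a multiple of the Schwarzian derivative; the multiple defines the central charge.

Conformal loop ensembles (CLE) describe critical systems by random collections of loops \cite{Sh,ShW,KW}. They contain no fields at the outset, so $T(w)$ has to be found among the loops. For SLE$_{8/3}$, where the central charge vanishes, this was done on the boundary by Friedrich and Werner \cite{FW}. It was done in the bulk by Doyon, Riva and Cardy \cite{DRC}, using the probability that the curve meets a small rotating ellipse. Doyon \cite{D,DII} then treated CLE$_\kappa$ for $8/3<\kappa\leq 4$, asking instead that a loop run along the ellipse. Under a list of hypotheses on CLE, he showed that the resulting object has both properties.

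That proof has three layers. First, a regularization scheme compatible with M\"obius maps is built, and it yields weights that transform with an anomalous factor. Second, the Ward identities and the one-point function are derived in three separate computations. Third, all three computations are repeated for the conformal image of an ellipse, and the central charge is assembled from two contributions. The last layer needs the exterior Riemann map of the distorted ellipse. This is obtained from a lemma on matching univalent functions whose proof is only outlined \cite[Lemma 5.3]{D}, followed by a perturbative calculation \cite[Lemma 5.4]{D}.

In the present paper we show that the exact shape of the distorted ellipse does not matter. It is enough to trap it between two ellipses whose sizes differ by a factor $1+O(\ep^2)$, where $\ep$ is its scale. Monotonicity of Green's function then determines all that is needed of its Riemann map. We also combine the probability and the weight into one function, which is exactly invariant under conformal maps of the exterior of the hole. A single expansion of this function, Proposition \ref{main}, gives the Ward identities at once and the transformation law in a few more lines. The remainders are controlled from the hypotheses as they stand, with no added assumption of uniformity.

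Several ingredients are borrowed. The description of the ellipse by a Joukowsky map comes from \cite{DRC}, and is a form of Schiffer's interior variation \cite[Chap.~7]{Ahl}. The setting and the statements are those of \cite{D}. So is the idea of removing a M\"obius map and reading the central charge from the remaining cubic term. Conformal derivatives and their M\"obius covariance are from \cite{Dcalc}. Normalizing each thin annulus by its own probability on the sphere, which makes a regularization scheme unnecessary, is done in Doyon's later papers \cite{Ddesc,Drev}. The first of these also treats multiple insertions, using vertex operator algebras and axioms that imply the hypotheses of \cite{D}. More recently, Gordina, Qian and Wang \cite{GQW} proved a Schwarzian variation formula for the Brownian loop measure, and Maibach and Peltola \cite{MP} classified smooth restriction functions by their central charge. These results concern analogues of the weight alone, given either an explicit formula or smoothness to all orders. We use no theorem from any of these papers.

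Section \ref{sectgen} defines the objects and states the results. Section \ref{secthyp} lists the hypotheses and introduces the invariant function. Section \ref{sectT} proves the expansion and the theorems, and Section \ref{sectdisc} contains some comments. References to \cite{D} follow the numbering of its arXiv version.

\section{General description and main results}\label{sectgen}

\subsection{A local object}

We write $\hC$ for the Riemann sphere and $\uD$ for the unit disk. Conformal maps are injective. A simply connected region is either $\hC$ or a domain conformally equivalent to $\uD$, and $\Upsilon$ is the set of Jordan domains of $\hC$ with analytic boundary.

As in \cite{D}, we are given CLE probability measures $P_B$ on simply connected regions and annular domains $B$. An event $\X$ is {\em supported} in $B$ if it is decided by the loops that meet some closed subset of $\hC$ contained in $B$. The sure event $\sure$ has empty support. We consider events on which conformal maps act: $g\cdot\X$ is defined when $g$ is conformal on a region containing the support, and this action is compatible with restriction and composition of maps. Conformal invariance reads
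\begin{equation}\label{inv}
 P_{g(B)}(g\cdot\X)=P_B(\X)\qquad(\X\mbox{ supported in }B,\ g\mbox{ conformal on }B).
\end{equation}

A {\em tube} around a Jordan curve $u$ is a closed annulus $N\supset u$ with Jordan boundaries, such that $u$ separates the two components of $\hC\setminus N$. Let $\ev(N)$ be the event that some loop contained in $N$ separates these components; thus $g\cdot\ev(N)=\ev(g(N))$. For a simply connected region $C\supset u$, define the weight
\begin{equation}\label{W}
 W_C(u):=\lim_{N\to u}\frac{P_C(\ev(N))}{P_\hC(\ev(N))},
\end{equation}
where $N\to u$ in the Hausdorff sense. The {\em relative partition function} of two disjoint Jordan curves is
\[
 Z(u,v):=1/W_V(u),
\]
where $V$ is the side of $v$ that contains $u$. We also write $Z(u,\p V)$ for $1/W_V(u)$ when $V$ is any simply connected domain containing $u$.

For $b>1$, let $E_b$ be the interior of the ellipse $\{be^{i\alpha}+b^{-1}e^{-i\alpha}:\alpha\in[0,2\pi)\}$. We fix $b$ and put $E=E_b$ and $N_\eta=\cl E\setminus E_{(1-\eta)b}$. Throughout,
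\[
 \lambda=\ep e^{i\theta}.
\]

\begin{defi}[{\cite[Definition 2.1]{D}}]
Let $C$ be a simply connected region, let $w\in C\setminus\{\infty\}$, and let $\X$ be supported in $C\setminus\{w\}$. Then
\begin{equation}\label{tau}
 \tau_{C,w}(\X):=\lim_{\ep\to0}\frac1{2\pi\ep^2}\int_0^{2\pi}d\theta\,e^{-2i\theta}
 \left(\lim_{\eta\to0}\frac{P_C(\ev(w+\lambda N_\eta))}{P_\hC(\ev(N_\eta))}\right)
 P_{C\setminus(w+\lambda\cl E)}(\X).
\end{equation}
\end{defi}

\subsection{Conformal derivatives}

Let $\Sigma$ be a finite list of boundaries, curves and events, all lying or supported in a simply connected domain $D$. A conformal map $k$ on $D$ moves it to $k\Sigma$. A real function $F$ is {\em $D$-differentiable} at $\Sigma$ \cite{Dcalc} if there is a continuous real-linear functional $h\mapsto\nabla_hF(\Sigma)$ on holomorphic vector fields on $D$ such that
\[
 F(k_s\Sigma)=F(\Sigma)+s\,\nabla_hF(\Sigma)+o(s)\qquad(s\downarrow0)
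\]
for every family of conformal maps $k_s=\id+sh+o(s)$ on $D$. The topology on maps and vector fields is that of locally uniform convergence. By linearity, the same formula holds for families indexed by $s\uparrow0$.

For a finite point $w\notin\cl D$, define the complex number $\Delta_wF(\Sigma)$ by
\begin{equation}\label{Delta}
 \nabla_hF(\Sigma)=2\re\big(\zeta\,\Delta_wF(\Sigma)\big)\qquad\mbox{for }h(z)=\frac{\zeta}{w-z},\quad\zeta\in\C.
\end{equation}
It does not depend on $D$. For M\"obius invariant $F$ it is the global holomorphic derivative $\Delta_w^{\hC_w}F$ of \cite{D}, as one sees by taking the residue at $w$ in the contour integral that defines the latter.

\subsection{Results}

Assume the hypotheses of Section \ref{secthyp}. Let $C\in\Upsilon$ or $C=\hC$, let $w\in C\setminus\{\infty\}$, and let $\X$ be supported in $C\setminus\{w\}$.

\paragraph{Main result 1: Ward identities.} The limits in (\ref{tau}) exist, the result does not depend on $b$, and
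\begin{equation}\label{ward}
 \tau_{C,w}(\X)=\Delta_wP_C(\X)+\tau_{C,w}(\sure)\,P_C(\X).
\end{equation}
The derivative acts on $\p C$ and $\X$ together.

\paragraph{Main result 2: the one-point function.} We have
\begin{equation}\label{onept}
 \tau_{\hC,w}(\sure)=0,\qquad \tau_{C,w}(\sure)=\Delta_w\log Z(\p C,v)\quad(C\in\Upsilon),
\end{equation}
for every Jordan curve $v\subset C$ separating $w$ from $\p C$. The derivative acts on both curves.

\paragraph{Main result 3: transformation properties.} There is a constant $c$ such that, for every $g$ conformal on $C$ with $g(w)\neq\infty$,
\begin{equation}\label{transfo}
 g'(w)^2\,\tau_{g(C),g(w)}(g\cdot\X)+\frac c{12}\{g,w\}\,P_C(\X)=\tau_{C,w}(\X),
\end{equation}
where $\{g,w\}=g'''(w)/g'(w)-\frac32(g''(w)/g'(w))^2$. For every bounded simply connected domain $B\supset\cl E$,
\begin{equation}\label{central}
 \Delta_z\log Z(\p E,\p B)=\frac c2\,z^{-4}+O(z^{-5})\qquad(z\to\infty).
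\end{equation}

These statements are Theorems 5.2--5.5 of \cite{D}. We prove them as Theorems \ref{thward} and \ref{thtransfo}.

\section{Hypotheses and renormalized weights}\label{secthyp}

\subsection{Three hypotheses}

\begin{hypo}\label{Htube}
The limit (\ref{W}) exists, is finite and nonzero, and does not depend on how $N$ tends to $u$. For disjoint Jordan curves, $Z(u,v)=Z(v,u)$.
\end{hypo}

\begin{hypo}\label{Hdiff}
Let $D$ be a simply connected domain. The probabilities $P_B(\X)$, for $\X$ supported in $B\cap D$, and the weights $W_C(u)$, for $u$ analytic, are $D$-differentiable. The variation acts simultaneously on $\X$ and on whichever of $u$, $\p C$ and the boundary components of $B$ lie in $D$.
\end{hypo}

A {\em hole} is a domain $A\in\Upsilon$ whose closure lies in a small disk about the point $w$ under consideration. We write $A\to w$ when the radius of this disk tends to zero, whatever the shape of $A$.

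\begin{hypo}\label{Hhole}
Let $C\in\Upsilon$ or $C=\hC$, let $w\in C\setminus\{\infty\}$, and let $\X$ be supported in $C\setminus\{w\}$. Let $D$ be the complement of a small closed disk about $w$. As $A\to w$,
\[
 P_{C\setminus\cl A}(\X)\to P_C(\X),\qquad\mbox{and}\qquad W_{\hC\setminus\cl A}(\p C)\to1\quad\mbox{if }C\neq\hC.
\]
In both cases, for each fixed vector field $h$ on $D$, the derivative $\nabla_h$ with respect to $(\p C,\X)$ converges to the derivative of the limit.
\end{hypo}

All of this is assumed in \cite{D}. Hypothesis \ref{Htube} comes from the first part of \cite[Hypothesis 3.3]{D}; the symmetry is its case $C=\hC$. The limits in Hypothesis \ref{Hhole} are \cite[Hypothesis 3.1]{D} and the second part of \cite[Hypothesis 3.3]{D}, where the shrinking hole may also change shape arbitrarily. The assertions about derivatives are \cite[Hypothesis 5.1]{D}, with the simultaneous variations noted after it. That hypothesis is phrased for regularized weights $m_{C,A}$, and passes to their quotients $W_C(\p A)=m_{C,A}/m_{\hC,A}$. We do not need the continuity of derivatives that is also assumed there.

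\subsection{An invariant weight}

\begin{lemma}\label{ratio}
Let $B'\subset B$ be simply connected regions containing a Jordan curve $u$, and let $g$ be conformal on $B$. Then
\[
 \frac{W_{g(B)}(g(u))}{W_{g(B')}(g(u))}=\frac{W_B(u)}{W_{B'}(u)}.
\]
In particular, $W$ and $Z$ are M\"obius invariant.
\end{lemma}
\proof The right side is the limit of $P_B(\ev(N))/P_{B'}(\ev(N))$ as $N\to u$. Both probabilities are invariant under $g$, and $g(N)\to g(u)$. For the last claim take $B=\hC$.
\eproof

For a hole $A$ in a simply connected region $C$, put
\[
 M_{C,A}(\X):=W_C(\p A)\,P_{C\setminus\cl A}(\X).
\]
Since $P_\hC(\ev(N_\eta))=P_\hC(\ev(w+\lambda N_\eta))$, the inner limit in (\ref{tau}) exists and equals $W_C(w+\lambda\p E)$. Therefore
\begin{equation}\label{tauM}
 \tau_{C,w}(\X)=\lim_{\ep\to0}\frac1{2\pi\ep^2}\int_0^{2\pi}d\theta\,e^{-2i\theta}M_{C,w+\lambda E}(\X).
\end{equation}
The integrand is continuous in $\theta$ by Hypothesis \ref{Hdiff}, because rotating the hole amounts to rotating $C$ and $\X$ the other way.

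The remaining assumption of \cite{D}, its Hypothesis 3.2, gives $P_C(\X\,|\,\ev(N))\to P_{C\setminus\cl A}(\X)$ as $N\to\p A$. It allows one to write $M_{C,A}(\X)$ as the limit of $P_C(\X\cap\ev(N))/P_\hC(\ev(N))$, and so to read (\ref{tau}) as the insertion of a random variable. Our proofs do not use it.

Now let $C$, $w$ and $\X$ be as in Hypothesis \ref{Hhole}. Put $u=\p C$, choose a Jordan curve $v\subset C$ separating $w$ from $u$, and take $D$ to contain $u$, $v$ and the support of $\X$. With $\Sigma=(u,v,\X)$, define
\begin{equation}\label{Phi}
 \Phi(\Sigma):=Z(u,v)\,P_C(\X),\qquad \Phi_A(\Sigma):=Z(u,v)\,M_{C,A}(\X).
\end{equation}
If $C=\hC$, we omit $u$ and $v$ and read $Z(u,v)$ as $1$. The function $\Phi$ is M\"obius invariant.

\begin{lemma}\label{lemPhi}
(i) If $k$ maps $\hC\setminus\cl A$ conformally onto $\hC\setminus\cl{A'}$, then $\Phi_{A'}(k\Sigma)=\Phi_A(\Sigma)$.

(ii) The functions $\Phi_A$ and $\Phi$ are $D$-differentiable at $\Sigma$. As $A\to w$, we have $\Phi_A(\Sigma)\to\Phi(\Sigma)$, and $\nabla_h\Phi_A(\Sigma)\to\nabla_h\Phi(\Sigma)$ for each $h$.
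\end{lemma}
\proof The symmetry of $Z$ gives $W_C(\p A)=W_{\hC\setminus\cl A}(u)$. Hence, with $V\subset\hC\setminus\cl A$ the side of $v$ containing $u$,
\[
 \Phi_A(\Sigma)=\frac{W_{\hC\setminus\cl A}(u)}{W_V(u)}\;P_{C\setminus\cl A}(\X),
\]
the first factor being absent when $C=\hC$. Part (i) follows from Lemma \ref{ratio} and (\ref{inv}). Part (ii) follows from Hypotheses \ref{Hdiff} and \ref{Hhole} and the product rule.
\eproof

\section{The stress-energy tensor}\label{sectT}

\subsection{Approximate ellipses}

We keep the notation (\ref{Phi}) and take the origin at $w$.

\begin{propo}\label{main}
Fix $L>0$, and let $K\in\Upsilon$ satisfy
\begin{equation}\label{trap}
 (1-L\ep^2)\lambda E\subset K\subset(1+L\ep^2)\lambda E.
\end{equation}
Then, as $\ep\to0$, uniformly in $\theta$ and $K$,
\begin{equation}\label{expansion}
 \Phi_K(\Sigma)=\Phi_{b\ep\uD}(\Sigma)+2\re\big(\lambda^2\Delta_0\Phi(\Sigma)\big)+o(\ep^2).
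\end{equation}
\end{propo}
\proof {\em Step 1: the exterior map.} Map $\{|z|>b\ep\}$ conformally onto the exterior of $K$ by
\[
 f(z)=a+(1+r)\,q(z),\qquad q(z)=z+\sum_{n\geq1}a_nz^{-n},\qquad r>-1.
\]
For $K=\lambda E$ this is the Joukowsky map $z+\lambda^2/z$. Green's function of the exterior of $K$, with pole at infinity, is
\[
 \Gr_K(z)=\log\frac{|f^{-1}(z)|}{b\ep}
 =\log\frac{|z|}{b\ep}-\log(1+r)-\re\left(\frac az+\frac{(1+r)^2a_1+a^2/2}{z^2}+\cdots\right).
\]
For small $\ep$, the circle $|z|=2b\ep$ surrounds both ellipses in (\ref{trap}). By the maximum principle, on this circle $\Gr_K$ lies between their Green's functions, which are $\Gr_E\big(z/((1\pm L\ep^2)\lambda)\big)$. Hence $\Gr_K-\Gr_{\lambda E}=O(\ep^2)$ there. The Fourier coefficients of orders $0$, $1$ and $2$ of this difference give
\begin{equation}\label{coeff}
 r=O(\ep^2),\qquad a=O(\ep^3),\qquad a_1=\lambda^2+O(\ep^4).
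\end{equation}
The maximum principle also gives $|q(z)/z|\leq3$ on $\{|z|>b\ep\}$, and so $|a_n|\leq3(b\ep)^{n+1}$.

\smallskip
{\em Step 2: a path from the disk to $K$.} For $0\leq t\leq1$, put
\[
 f_t(z)=ta+(1+tr)\Big(z+\sum_{n\geq1}a_nt^{n+1}z^{-n}\Big).
\]
For $t>0$ the last bracket is $t\,q(z/t)$, so $f_t$ is conformal on $\{|z|>tb\ep\}$. Let $K_t$ be the hole whose exterior is the image of $\{|z|>b\ep\}$ under $f_t$. Then $K_0=b\ep\uD$ and $K_1=K$. By the bound on $q$, every $K_t$ lies within distance $O(\ep)$ of the origin.

The map $k_s=f_t\circ f_{t+s}^{-1}$ takes the exterior of $K_{t+s}$ onto that of $K_t$. By Lemma \ref{lemPhi}(i), $\Phi_{K_{t+s}}(\Sigma)=\Phi_{K_t}(k_s\Sigma)$. Differentiating at $s=0$, we find
\begin{equation}\label{path}
 \frac d{dt}\Phi_{K_t}(\Sigma)=\nabla_{h_t}\Phi_{K_t}(\Sigma),\qquad h_t=-(\p_tf_t)\circ f_t^{-1}.
\end{equation}
Outside any fixed disk about the origin, Step 1 gives $\p_tf_t(z)=rz+2t\lambda^2/z+O(\ep^3)$ and $f_t^{-1}(z)=z\,(1+O(\ep^2))$. Thus, uniformly in $t$ and in $z\in D$,
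\begin{equation}\label{field}
 h_t(z)=-rz-\frac{2t\lambda^2}z+O(\ep^3|z|).
\end{equation}

\smallskip
{\em Step 3: the limit.} The functionals $h\mapsto\nabla_h\Phi_A(\Sigma)$ are continuous on the Banach space of holomorphic vector fields with finite norm $\sup_D|h(z)/z|$. By Lemma \ref{lemPhi}(ii), they converge pointwise along every sequence of holes $A\to0$. By the uniform boundedness principle, their norms therefore stay bounded as $A\to0$. So the remainder in (\ref{field}) contributes $O(\ep^3)$ to (\ref{path}).

The other two terms of (\ref{field}) are real linear combinations of the three fixed fields $z$, $1/z$ and $i/z$, with coefficients $O(\ep^2)$. On these terms we may replace $\Phi_{K_t}$ by $\Phi$, at a cost $o(\ep^2)$. The field $z$ then contributes nothing, because $\Phi$ is invariant under dilations. By (\ref{Delta}),
\[
 \frac d{dt}\Big[\Phi_{K_t}(\Sigma)-2t^2\re\big(\lambda^2\Delta_0\Phi(\Sigma)\big)\Big]=o(\ep^2),
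\]
uniformly in $t$, $\theta$ and $K$. The mean value theorem on $[0,1]$ gives (\ref{expansion}).
\eproof

\subsection{Extended conformal Ward identities}

\begin{theorem}\label{thward}
Let $C\in\Upsilon$ or $C=\hC$, let $w\in C\setminus\{\infty\}$, and let $\X$ be supported in $C\setminus\{w\}$. Then $\tau_{C,w}(\X)$ exists, does not depend on $b$, and satisfies (\ref{ward}) and (\ref{onept}).
\end{theorem}
\proof Take the origin at $w$ and $K=\lambda E$ in (\ref{expansion}), divide by $Z(u,v)$, and substitute in (\ref{tauM}). The disk term does not depend on $\theta$ and drops out, leaving
\begin{equation}\label{tauPhi}
 \tau_{C,w}(\X)=\frac{\Delta_w\Phi(\Sigma)}{Z(u,v)}=\Delta_wP_C(\X)+P_C(\X)\,\Delta_w\log Z(u,v).
\end{equation}
The case $\X=\sure$ is (\ref{onept}), and (\ref{ward}) follows. The left side does not involve $v$, and the right side does not involve $b$.
\eproof

\subsection{Transformation properties}

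\begin{lemma}\label{mobius}
Equation (\ref{transfo}) holds when $g$ is a M\"obius map $G$; that is,
\[
 G'(w)^2\,\tau_{G(C),G(w)}(G\cdot\X)=\tau_{C,w}(\X).
\]
\end{lemma}
\proof The pull-back by $G$ of the vector field $\zeta/(G(w)-z)$ is $\zeta/\big(G'(z)(G(w)-G(z))\big)$. Its only singularity is a simple pole at $w$, so it differs from $\zeta G'(w)^{-2}/(w-z)$ by a vector field holomorphic on all of $\hC$. Such a field generates M\"obius maps, which leave $\Phi$ unchanged. Since also $\Phi(k_sG\Sigma)=\Phi(G^{-1}k_sG\Sigma)$ for any family $k_s$, we obtain $G'(w)^2\Delta_{G(w)}\Phi(G\Sigma)=\Delta_w\Phi(\Sigma)$. Now use (\ref{tauPhi}) and the M\"obius invariance of $Z$.
\eproof

Fix a bounded simply connected domain $B\supset\cl E$. Differentiating on a disk that contains $\cl B$, define $c\in\C$ by
\begin{equation}\label{defc}
 \nabla_h\log Z(\p E,\p B)=\re(c\,\zeta)\qquad\mbox{for }h(z)=\zeta z^3,\quad\zeta\in\C.
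\end{equation}
For large $w$, expand $\zeta/(w-z)=\zeta\sum_{n\geq0}z^n/w^{n+1}$ in (\ref{Delta}). The terms with $n\leq2$ contribute nothing, by M\"obius invariance. Hence (\ref{defc}) is equivalent to (\ref{central}).

\begin{theorem}\label{thtransfo}
Let $C$, $w$ and $\X$ be as in Theorem \ref{thward}, and let $g$ be conformal on $C$ with $g(w)\neq\infty$. Then $\tau_{g(C),g(w)}(g\cdot\X)$ exists, and (\ref{transfo}) holds with the constant (\ref{defc}). This constant depends on neither $B$ nor $b$.
\end{theorem}
\proof Write $g=j\circ G$, where $G$ is the M\"obius map that agrees with $g$ to second order at $w$. Then $g'(w)=G'(w)$ and $\{g,w\}=G'(w)^2\{j,G(w)\}$. By Lemma \ref{mobius}, it is enough to treat $j$. After a translation, we may therefore assume that $w=0$ and
\[
 g(z)=z+\tfrac16\{g,0\}\,z^3+O(z^4).
\]
Put
\[
 k_\lambda(z):=\lambda^{-1}g^{-1}(\lambda z)=z-\tfrac16\{g,0\}\,\lambda^2z^3+O(\ep^3),
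\]
where the expansion is uniform in $\theta$ and locally uniform in $z\in\C$. Let $K=g^{-1}(\lambda E)=\lambda k_\lambda(E)$.

By (\ref{inv}), $P_{g(C)\setminus\lambda\cl E}(g\cdot\X)=P_{C\setminus\cl K}(\X)$. For small $\ep$ we have $\lambda B\subset g(C)$, and Lemma \ref{ratio} gives
\[
 \frac{W_{g(C)}(\lambda\p E)}{W_{\lambda B}(\lambda\p E)}=\frac{W_C(\p K)}{W_{g^{-1}(\lambda B)}(\p K)}.
\]
Rescaling the two denominators by $\lambda^{-1}$, we obtain the exact identity
\begin{equation}\label{exact}
 M_{g(C),\lambda E}(g\cdot\X)=M_{C,K}(\X)\;\frac{Z(k_\lambda(\p E),k_\lambda(\p B))}{Z(\p E,\p B)}.
\end{equation}

We expand the two factors on the right. Since $k_\lambda=\id+O(\ep^2)$ and $E$ is a convex neighbourhood of $0$, the hole $K$ satisfies (\ref{trap}) for some fixed $L$. By Proposition \ref{main} and (\ref{tauPhi}), the first factor is
\[
 M_{C,b\ep\uD}(\X)+2\re\big(\lambda^2\tau_{C,0}(\X)\big)+o(\ep^2).
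\]
By (\ref{defc}), the second factor is
\[
 1-2\re\Big(\lambda^2\,\frac c{12}\{g,0\}\Big)+o(\ep^2).
\]
This last remainder is also uniform in $\theta$. Indeed, differentiability applies with $s=\ep^2$ even when $\theta$ varies with $\ep$, provided that it converges, and the circle of angles is compact.

Finally, $M_{C,b\ep\uD}(\X)$ does not depend on $\theta$, and tends to $P_C(\X)$ by Lemma \ref{lemPhi}(ii). Multiplying the two expansions and substituting in (\ref{tauM}) gives
\[
 \tau_{g(C),0}(g\cdot\X)=\tau_{C,0}(\X)-\frac c{12}\{g,0\}\,P_C(\X),
\]
which is (\ref{transfo}).

For the last claim, take $\X=\sure$, and a map $g$ between two domains of $\Upsilon$ with $\{g,w\}\neq0$. Then (\ref{transfo}) expresses $c$ through quantities which, by Theorem \ref{thward}, involve neither $B$ nor $b$.
\eproof

\begin{corol}
If $\psi$ maps a simply connected domain $C$ conformally onto $\uD$, then $\tau_{C,w}(\sure)=\frac c{12}\{\psi,w\}$ for every finite $w\in C$. For $C\in\Upsilon$, it follows that
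\[
 \Delta_w\log Z(\p C,v)=\frac c{12}\{\psi,w\},\qquad
 \tau_{C,w}(\X)=\Delta_wP_C(\X)+\frac c{12}\{\psi,w\}\,P_C(\X).
\]
\end{corol}
\proof By rotation invariance, $\tau_{\uD,0}(\sure)=0$. Composing $\psi$ with an automorphism of $\uD$ leaves its Schwarzian derivative unchanged, so we may assume $\psi(w)=0$. Apply (\ref{transfo}) to $g=\psi^{-1}$, and use $\{g,0\}=-g'(0)^2\{\psi,w\}$. The two displayed formulas then follow from Theorem \ref{thward}.
\eproof

\section{Discussion}\label{sectdisc}

\subsection{The construction}

The weight $W$ is not conformally invariant, but the ratio of two weights of the same curve is. This fact, Lemma \ref{ratio}, is used in two ways. For maps conformal outside the hole, it lets us trade a deformation of the hole for a deformation of everything else, and this gives the Ward identities. For maps conformal across the hole, it gives (\ref{exact}), where the whole anomaly is a single ratio of relative partition functions. The central charge thus appears in one piece, whereas in \cite{D} it is the difference of two constants defined through the regularized weights.

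\subsection{Universality}

Proposition \ref{main} shows that $\tau_{C,w}$ is unchanged if the ellipse is replaced by any analytic curve within relative distance $O(\ep^2)$ of it. This is the accuracy that the transformation law requires. A general conformal map distorts a hole of size $\ep$ by a relative amount $O(\ep)$, but that part of the distortion is due to a M\"obius map. What remains is of relative size $O(\ep^2)$, and its leading coefficient is the Schwarzian derivative.

\subsection{Some open questions}

Like those of \cite{D}, our theorems are conditional: we have not verified the hypotheses of Section \ref{secthyp} for CLE$_\kappa$. Nor have we identified the constant (\ref{defc}) with its expected value $(6-\kappa)(3\kappa-8)/(2\kappa)$. In view of \cite{GQW}, a natural approach to the second question is to compare $\log Z$ with the normalized Brownian loop measure.

\end{document}
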